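\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\re{\operatorname{Re}}
\def\dv{\operatorname{div}}

\begin{document}

\title[Gradient formula with Lipschitz drift]{Gradient formula for stochastic equations with Lipschitz drift and arbitrary L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transition semigroup $(P_t)$ of the equation
$\d X=b(X)\d t+\d Z$, where $b$ is Lipschitz and $Z$ is any L\'evy process in $\R^d$. We prove that the formula
$$
\nabla P_tf(x)=\E\, f(X^x(t))Y(t,x),\qquad f\in B_b(\R^d),
$$
holds for all $t>0$ and all such $b$ if and only if $Z$ satisfies the Hartman--Wintner condition. The weight $Y$ can then be chosen with moments of every order. No weaker modulus of continuity of $b$ is sufficient. Suppose further that $Z$ has no Gaussian part and that the gradient estimate with rate $t^{-1/\alpha}$ holds for $b=0$. If $\alpha\ge 2/3$, then all $L^p$-norms of $Y(t,x)$, $p<\infty$, are $O(t^{-1/\alpha})$. If $\alpha<2/3$, then the optimal bound is $t^{-1/\alpha}(\log (1/t))^{1/\alpha-1/2}$.
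\end{abstract}

\maketitle

\section{Introduction}

Consider the stochastic differential equation
\begin{equation}\label{sde}
\d X^x(t)=b(X^x(t))\d t+\d Z(t),\qquad X^x(0)=x\in\R^d .
\end{equation}
Here $b\colon\R^d\to\R^d$ is Lipschitz, and $Z$ is a L\'evy process with L\'evy measure $\nu$ and exponent $\psi$, so that $\E\,\e^{i\langle \xi,Z(t)\rangle}=\e^{-t\psi(\xi)}$. For a bounded Borel function $f$ put
$$
P_tf(x)=\E\, f(X^x(t)),\qquad Q_tf(x)=\E\, f(x+Z(t)).
$$
We ask when there is an integrable random vector $Y(t,x)$, called a \emph{weight}, such that
\begin{equation}\label{bel}
\nabla P_tf(x)=\E\, f(X^x(t))Y(t,x)\qquad\text{for all } f\in B_b(\R^d),
\end{equation}
and how large the weight has to be for small $t$.

For diffusions, \eqref{bel} is the formula of Bismut \cite{B} and Elworthy and Li \cite{EL}. For jump processes it was obtained in \cite{T} when $\nu$ has a regular density, and in \cite{Z,WXZ} for subordinated Brownian motions.

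Our starting point is the theorem of Kulik, Peszat and Priola \cite[Theorem 1]{KPP}. There $b\in C^2$ has bounded first and second derivatives, and $Z$ is a pure jump process with independent coordinates. The hypotheses on the L\'evy measures $m_j$ of the coordinates include the following one.
\begin{itemize}
\item[(K)] There are $\rho,\delta>0$ and $\kappa>1$ such that each $m_j$ has a $C^1$ density $l_j$ on $(-\delta,\delta)\setminus\{0\}$, and
$$
\liminf_{\varepsilon\downarrow0}\varepsilon^\rho m_j\{|z|\ge\varepsilon\}>0,\qquad
\int_{-\delta}^{\delta}\Big[|z|^{2\kappa}\Big(\frac{l_j'}{l_j}\Big)^2+|z|^{2\kappa-2}\Big]l_j\,\d z<\infty .
$$
\end{itemize}
By Malliavin calculus they construct weights $Y(t)$ for $Q_t$ and $Y(t,x)$ for $P_t$ which satisfy
\begin{equation}\label{kpp}
\E|Y(t,x)|\le Ct^{-\frac\kappa\rho+\frac12},\qquad
\E|Y(t,x)-Y(t)|\le Ct^{-\frac\kappa\rho+\frac32}.
\end{equation}
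For $\alpha$-stable coordinates they sharpen the first bound to $Ct^{-1/\alpha}$. Their formula is applied in \cite{DZ}, under stronger assumptions, to second derivatives of $P_tf$.

Related gradient estimates are known for Lipschitz drift and coordinatewise subordinated Brownian motion \cite{WZ}, and for multiplicative cylindrical $\alpha$-stable noise with $\alpha>1/2$ \cite{CHZ}. See also \cite{LW} for an approach by coupling. For smooth coefficients, Picard \cite{P} obtained smooth densities from a power type condition on the small jumps, without assuming that $\nu$ has a density. The case $b=0$ is treated through the exponent in \cite{SSW,KS}. In particular, by \cite[Theorem 1]{KS}, a pure jump L\'evy process has densities with integrable gradient at all times exactly when it satisfies the Hartman--Wintner condition
\begin{equation}\label{hw}
\lim_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}=\infty .
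\end{equation}

We show that this necessary condition alone gives \eqref{bel} for every Lipschitz drift, with a weight in every $L^p$, $p<\infty$. Thus independence of the coordinates, the densities $l_j$, the power lower bound and the second derivatives of $b$ can all be dropped. The Lipschitz condition cannot be replaced by any weaker modulus of continuity.

It is then natural to ask whether the estimate
\begin{equation}\label{free}
\|\nabla Q_tf\|_\infty\le C_0\,t^{-1/\alpha}\|f\|_\infty,\qquad t\in(0,1],\ f\in B_b(\R^d),
\end{equation}
passes from $(Q_t)$ to $(P_t)$. For pure jump noise it does if $\alpha\ge2/3$. If $\alpha<2/3$, the drift can cost a power of $\log(1/t)$, and we find the exact power. In analytic terms, these are gradient bounds for the equation $\partial_tu=\langle b,\nabla u\rangle-\psi(-i\nabla)u$ with bounded initial data.

\section{Main results}

\begin{theorem}\label{T1}
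For a L\'evy process $Z$ in $\R^d$ the following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{hw} holds.
\item[(b)] For $b=0$ and every $t>0$, formula \eqref{bel} holds with an integrable weight.
\item[(c)] For every Lipschitz $b$ and every $t>0$, the operator $P_t$ maps $B_b(\R^d)$ into $C_b^1(\R^d)$, and \eqref{bel} holds with a weight which is a function of $X^x(t)$ and satisfies
$$
\sup_{x\in\R^d}\E|Y(t,x)|^p<\infty\qquad\text{for all }p\in[1,\infty).
$$
\end{itemize}
\end{theorem}

\begin{remark}
From now on $Y(t,x)$ denotes the weight in (c). It is the conditional expectation of any other weight given $X^x(t)$, so it has the smallest $L^p$-norms. We obtain it as a Radon--Nikodym derivative. Unlike the weight in \cite{KPP}, it is not given by an explicit expression in the jumps of $Z$.
\end{remark}

\begin{remark}
The theorem covers, for instance, independent coordinates with $m_j=\sum_{n\ge1}n\log(n+1)\,\delta_{2^{-n}}$. These measures are purely atomic and satisfy no power lower bound.
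\end{remark}

\begin{theorem}\label{T2}
Let $Z$ have no Gaussian part, let $b$ be Lipschitz, and let $\alpha\in(0,2)$ and $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] If $\liminf_{|\xi|\to\infty}|\xi|^{-\alpha}\re\psi(\xi)>0$, and in particular if \eqref{free} holds, then
\begin{equation}\label{logb}
\sup_x\|Y(t,x)\|_{L^p}\le C\,t^{-\frac1\alpha}\big(\log(\e/t)\big)^{\frac1\alpha-\frac12},\qquad t\in(0,1].
\end{equation}
\item[(ii)] If \eqref{free} holds and $\alpha\ge2/3$, then
\begin{equation}\label{sharp}
\sup_x\|Y(t,x)\|_{L^p}\le C\,t^{-\frac1\alpha},\qquad t\in(0,1].
\end{equation}
\end{itemize}
\end{theorem}

The next theorem extends both estimates \eqref{kpp} to Lipschitz drifts. It also applies under Orey's condition
\begin{itemize}
\item[(O)] $\displaystyle\liminf_{r\downarrow0}\,r^{\alpha-2}\int_{|z|\le r}z^2\,m_j(\d z)>0$ for $j=1,\dots,d$.
\end{itemize}

\begin{theorem}\label{T3}
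Let $Z$ have independent coordinates and no Gaussian part. Assume either {\rm(O)} with $\alpha\in(0,2)$, or {\rm(K)} with $\alpha$ defined by $1/\alpha=\kappa/\rho-1/2$. Let $b$ be Lipschitz. Then \eqref{sharp} holds for every $p\in[1,\infty)$. Moreover, there are a weight $\widetilde Y(t)$ for $Q_t$, not depending on $x$ or $b$, and a weight $\widetilde Y(t,x)$ for $P_t$, such that
\begin{equation}\label{diff}
\E|\widetilde Y(t)|\le Ct^{-\frac1\alpha},\qquad
\sup_x\E|\widetilde Y(t,x)-\widetilde Y(t)|\le Ct^{1-\frac1\alpha},\qquad t\in(0,1].
\end{equation}
\end{theorem}

\begin{remark}
For $\alpha$-stable coordinates, \eqref{kpp} bounds the difference of the weights by $C_\varepsilon t^{1-1/\alpha-\varepsilon}$. Estimate \eqref{diff} removes the $\varepsilon$. In Theorems \ref{T1}--\ref{T3} all bounds depend on $b$ only through its Lipschitz constant.
\end{remark}

Theorems \ref{T1} and \ref{T2} are optimal, even for independent coordinates.

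\begin{theorem}\label{T4}
In both statements below, $d=2$ and $Z$ has independent coordinates and no Gaussian part.
\begin{itemize}
\item[(i)] Let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\downarrow0$. There are $Z$ satisfying \eqref{hw}, a bounded $b$ with $|b(x)-b(y)|\le\omega(|x-y|)$, and $f\in C_b^\infty(\R^2)$ with the following property. Equation \eqref{sde} has a unique solution, but for no $t>0$ is $P_tf$ differentiable at $0$.
\item[(ii)] Let $0<\alpha<2/3$. There are $Z$ satisfying \eqref{free} and a smooth $b$ with bounded derivatives of all positive orders, such that
$$
\limsup_{t\downarrow0}\ t^{\frac1\alpha}\big(\log(1/t)\big)^{\frac12-\frac1\alpha}\sup_{\|f\|_\infty\le1}\|\nabla P_tf\|_\infty>0 .
$$
\end{itemize}
\end{theorem}

Under \eqref{hw} the jumps of $Z$ may admit no smooth variation, so the method of \cite{KPP} is not available. We first prove that $P_t$ maps $L^2$ into $H^1$. To do so we damp the frequencies at which $\re\psi<\lambda$, and compare consecutive levels $\lambda$. A Nash type argument \cite{N}, applied to $|\nabla u|^q/u^{q-1}$, then gives $|\nabla P_tf|\le C(P_tf)^\theta$ for $0\le f\le1$ and every $\theta<1$. This yields Theorem \ref{T1}. The logarithm in \eqref{logb} comes from the growth of the entropy of $X(t)$. The use of entropy increments to control gradients is familiar from random walks, see \cite{BDKY}. As in \cite{KPP}, comparison with the case $b=0$ rests on the relation $\nabla X^x(t)=I+O(t)$.

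\section{Notation and smooth drifts}\label{S3}

Gradients are rows, and $e_1,\dots,e_d$ is the standard basis. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\|\cdot\|_{L^p}$ for that of $L^p(\Omega)$. With $\widehat g$ the unitary Fourier transform, let
$$
\Delta_hg=g(\cdot+h)-g,\qquad \cE(g)=2\int\re\psi\,|\widehat g|^2\,\d\xi .
$$
For $g\in C^1$ and $\ell>0$ we have
\begin{equation}\label{id}
\partial_ig=\ell^{-1}\Delta_{\ell e_i}g-\int_0^1\Delta_{a\ell e_i}\partial_ig\,\d a .
\end{equation}

Fix $L>0$. Let $\cB_L$ be the set of smooth drifts with Lipschitz constant at most $L$ and with bounded derivatives of all positive orders. For $b\in\cB_L$ the map $x\mapsto X^x(t)$ is a smooth diffeomorphism, $P_t$ preserves $C_b^\infty$, and $\|\nabla X^x(t)-I\|\le\e^{Lt}-1$. Hence, for $g\in C_b^\infty$ and $t\le1$,
\begin{equation}\label{comm}
|\nabla P_tg|\le\e^{Lt}P_t|\nabla g|,\qquad
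|\nabla P_tg-P_t\nabla g|\le Ct\,P_t|\nabla g| .
\end{equation}
Define the non-increasing function
$$
N(t)=\sup\big\{\|\nabla P_tf\|_\infty\colon b\in\cB_L,\ f\in C_b^\infty,\ \|f\|_\infty\le1\big\}.
$$
Applying this definition to the components of $\nabla g$ in \eqref{comm}, we get
\begin{equation}\label{mod}
|\nabla P_tg(x)-\nabla P_tg(y)|\le C\big(N(t)|x-y|+t\big)\|\nabla g\|_\infty .
\end{equation}
The constants in \eqref{comm} and \eqref{mod} depend only on $d$ and $L$.

\section{Noise with bounded jumps}\label{S4}

In this section $S$ is a centred L\'evy process with jumps bounded by $1$ and $\E|S(1)|^2\le K$, and $\psi$ and $\cE$ refer to $S$. We assume that there is a non-decreasing function $R\ge1$ such that
\begin{equation}\label{R}
\re\psi(\xi)\ge\lambda\ \text{ for }|\xi|\ge R(\lambda),\qquad
\log R(\lambda)=o(\lambda)\ \text{ as }\lambda\to\infty .
\end{equation}
Then $G(\tau)=\sum_{j\ge0}\e^{-j}R(j/\tau)$ is finite for every $\tau>0$. Put $S^*=\sup_{r\le1}|S(r)|$. The L\'evy--Khintchine formula and Doob's inequality give $\P(S^*>a)\le C\e^{-a}$, with $C=C(d,K)$.

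We allow a drift $b(r,y)$ which is c\`adl\`ag in $r\in[0,1]$, with $b(r,\cdot)\in\cB_L$ and with bounds on the derivatives that are uniform in $r$. Let $X_{s,t}$, $P_{s,t}$ and $\cA_r$ be the flow, the transition operators and the generators of the equation $\d X=b(r,X)\d r+\d S$. We write $\tau=t-s$. Inequalities \eqref{comm} hold for $P_{s,t}$, and the bound on the Jacobian of the flow gives $\|P_{s,t}f\|_2\le\e^{dL/2}\|f\|_2$.

\begin{lemma}\label{L1}
There are $C,k\ge1$, depending only on $d$ and $L$, such that for $A(\tau)=C\,G(\tau/k)^k$ and all $f\in C_c^\infty$,
$$
\|\nabla P_{s,t}f\|_2+\|P_{s,t}f\|_\infty+\|\nabla P_{s,t}f\|_\infty\le A(\tau)\|f\|_2 .
$$
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $n$ intervals of length $h=\tau/n$. Let $T_i$ be composition with the flow of $\dot y=b(r,y)$ over the $i$th interval. Then $\|T_ig\|_2\le\e^{Ch}\|g\|_2$ and $\|\nabla T_ig\|_2\le\e^{Ch}\|\nabla g\|_2$. For $\lambda\ge0$ let $M_\lambda$ be the Fourier multiplier with symbol
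$$
\exp\big\{-h\psi-h(\lambda-\re\psi)_+\big\},
$$
and put $U_\lambda=T_1M_\lambda T_2M_\lambda\cdots T_nM_\lambda$. The symbol has modulus $\e^{-h\max(\lambda,\re\psi)}$, and its argument does not depend on $\lambda$. In particular $U_\lambda f\to0$ in $L^2$ as $\lambda\to\infty$.

Let $\lambda<\lambda'$. The symbol of $M_\lambda-M_{\lambda'}$ is bounded by $h(\lambda'-\lambda)\e^{-h\lambda}$, and it vanishes for $|\xi|\ge R(\lambda')$. So
$$
\|\nabla(M_\lambda-M_{\lambda'})g\|_2\le h(\lambda'-\lambda)\e^{-h\lambda}R(\lambda')\|g\|_2 .
$$
Write $U_\lambda-U_{\lambda'}$ as a telescoping sum of $n$ products, each containing one factor $M_\lambda-M_{\lambda'}$. Estimate the factors to its right in the norm $\|\cdot\|_2$, and those to its left in the seminorm $\|\nabla\cdot\|_2$. This gives
$$
\|\nabla(U_\lambda-U_{\lambda'})f\|_2\le C\tau(\lambda'-\lambda)\e^{-\tau\lambda}R(\lambda')\|f\|_2 .
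$$
Take $\lambda=(j-1)/\tau$ and $\lambda'=j/\tau$, and sum over $j\ge1$. We obtain $\|\nabla U_0f\|_2\le CG(\tau)\|f\|_2$, uniformly in $n$.

Now $U_0$ is the transition operator of the equation in which $S$ is replaced by its piecewise constant interpolation. The interpolations converge to $S$ in $L^1(s,t)$ and agree with $S$ at $s$ and $t$. By Gronwall's lemma, $U_0f\to P_{s,t}f$ pointwise and boundedly as $n\to\infty$. Therefore
\begin{equation}\label{H1}
\|\nabla P_{s,t}f\|_2\le CG(\tau)\|f\|_2 .
\end{equation}

Let $\gamma=1+1/d$. By \eqref{H1} and Sobolev's inequality, $\|P_{s,t}g\|_{2\gamma}\le CG(\tau)\|g\|_2$. Since $|P_{s,t}g|^{p/2}\le P_{s,t}|g|^{p/2}$, also $\|P_{s,t}g\|_{p\gamma}\le CG(\tau)\|g\|_p$ for all $p\ge2$. Choose $m$ with $2\gamma^m>d$, and divide $[s,t]$ into $k=m+2$ equal parts. By \eqref{H1}, \eqref{comm} and the last inequality, the transition operator over $m+1$ consecutive parts maps $L^2$ into $W^{1,2\gamma^m}\subset L^\infty$, with norm at most $CG(\tau/k)^{m+1}$. This bounds $\|P_{s,t}f\|_\infty$. Finally, with $t'=t-\tau/k$, we have $|\nabla P_{s,t}f|\le\e^LP_{s,t'}|\nabla P_{t',t}f|$, which bounds $\|\nabla P_{s,t}f\|_\infty$.
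\end{proof}

\begin{lemma}\label{L2}
For every $\theta\in(0,1)$ there is a finite non-increasing function $C_\theta$ on $(0,1]$, determined by $d$, $L$, $K$ and $R$, such that
$$
|\nabla P_{s,t}f|\le C_\theta(\tau)(P_{s,t}f)^\theta,\qquad f\in C_b^\infty,\quad 0\le f\le1 .
$$
If $R$ has polynomial growth, then $C_\theta(\tau)\le C\tau^{-k}$ for some $C$ and $k$.
\end{lemma}

\begin{proof}
Fix $q>3$ with $1-3/q\ge\theta$. Assume first that $f$ has compact support, and put $u=u_r=P_{r,t}f$. Since $|X_{r,t}(y)|\ge\e^{-L}|y|-C_b(1+S^*)$, the function $u_r$ and its spatial derivatives decay exponentially, uniformly in $r$. This justifies the integrations by parts below.

\emph{Step 1.} For $\varepsilon\in(0,1]$ and $e\in\{\pm e_1,\dots,\pm e_d\}$ define
$$
w=(u+\varepsilon)^{1/q}-\varepsilon^{1/q},\qquad
H_e=\frac{(\partial_eu)_+^q}{(u+\varepsilon)^{q-1}}=q^q(\partial_ew)_+^q ,
$$
and let $\Phi(r)=\sum_e\|H_e\|_2^2$. We have $(\partial_r+\cA_r)u=0$ and $(\partial_r+\cA_r)\partial_eu=-\nabla u\,\partial_eb$. The function $(a,c)\mapsto c_+^qa^{1-q}$ is convex and of class $C^2$ for $a>0$. Hence
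$$
(\partial_r+\cA_r)H_e\ge-qL\frac{|\nabla u|^q}{(u+\varepsilon)^{q-1}}\ge-C\sum_{e'}H_{e'} .
$$
Multiply by $2H_e$, integrate, and use $2\int H\cA_rH=-\cE(H)-\int H^2\dv b$. For almost every $r$ we obtain
\begin{equation}\label{en}
\Phi'\ge\sum_e\cE(H_e)-C\Phi .
\end{equation}

\emph{Step 2.} By Plancherel's theorem and \eqref{R},
$$
\|\Delta_hH_e\|_2^2\le|h|^2R(\lambda)^2\|H_e\|_2^2+2\lambda^{-1}\cE(H_e).
$$
Since $|a-c|^q\le|a^q-c^q|$ for $a,c\ge0$, we have $w^q\le u$ and $\|\Delta_h\partial_iw\|_{2q}^{2q}\le C\sum_e\|\Delta_hH_e\|_2^2$. Thus \eqref{id}, applied to $w$ in $L^{2q}$, gives
$$
\Phi\le C\ell^{-2q}\|f\|_2^2+C\ell^2R(\lambda)^2\Phi+C\lambda^{-1}\sum_e\cE(H_e).
$$
Take for $\ell$ a small multiple of $1/R(\lambda)$. Then \eqref{en} yields
$$
-\Phi'\le(C-c\lambda)\Phi+C\lambda R(\lambda)^{2q}\|f\|_2^2 .
$$
For $s_1=s+\tau/3$ and $s_2=s+2\tau/3$, Gronwall's lemma gives
$$
\Phi(s_1)\le C\e^{-c\lambda\tau/3}\Phi(s_2)+CR(\lambda)^{2q}\|f\|_2^2 .
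$$
By Lemma \ref{L1}, $\Phi(s_2)\le C(\varepsilon^{-1}A\|f\|_2)^{2q}$, where $A=A(\tau/3)$. We choose $\lambda=\lambda_\varepsilon=6q(c\tau)^{-1}\log(\e/\varepsilon)$ and obtain
$$
\Phi(s_1)^{1/(2q)}\le CAR(\lambda_\varepsilon)(1+\|f\|_2).
$$
Now \eqref{comm}, H\"older's inequality and Lemma \ref{L1} give
\begin{align*}
|\nabla u_s|&\le C\Big(P_{s,s_1}\sum_eH_e(s_1)\Big)^{1/q}(u_s+\varepsilon)^{1-1/q}\\
&\le CA^2R(\lambda_\varepsilon)(1+\|f\|_2)(u_s+\varepsilon)^{1-1/q}.
\end{align*}
By \eqref{R}, the number $B=\sup_{0<\varepsilon\le1}\varepsilon^{1/q}R(\lambda_\varepsilon)$ is finite. The choice $\varepsilon=u_s(x)$ leads to
\begin{equation}\label{cpt}
|\nabla P_{s,t}f(x)|\le CA^2B(1+\|f\|_2)\big(P_{s,t}f(x)\big)^{1-2/q}.
\end{equation}
If $u_s(x)=0$, then $x$ is a minimum point of $u_s$ and \eqref{cpt} is trivial.

\emph{Step 3.} Let now $f$ be arbitrary and fix $x$. Let $y_0$ be the value at time $t$ of the solution of $\dot y=b(r,y)$, $y(s)=x$. Then $|X_{s,t}(x)-y_0|\le2\e^LS^*$. Use a smooth partition of unity with uniformly bounded gradients to write $f=\sum_{n\ge0}f_n$, where $0\le f_n\le f$ and $f_n$ is supported in $\{n-1\le|y-y_0|\le n+1\}$. Then
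$$
\|f_n\|_2\le C(n+1)^{d/2},\qquad P_{s,t}f_n(x)\le\min\big\{P_{s,t}f(x),C\e^{-cn}\big\}.
$$
By dominated convergence, $\nabla P_{s,t}f(x)=\sum_n\nabla P_{s,t}f_n(x)$. Summing \eqref{cpt} over $n$ gives $|\nabla P_{s,t}f(x)|\le CA^2B(P_{s,t}f(x))^{1-3/q}$. Both $A$ and $B$ are non-increasing in $\tau$. They grow polynomially in $1/\tau$ when $R$ has polynomial growth.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Clearly (c) implies (b). Assume (b), and apply \eqref{bel} to $f(y)=\e^{i\langle\xi,y\rangle}$. This gives $|\xi|\e^{-t\re\psi(\xi)}\le C(t)$ for all $\xi$. The lower limit in \eqref{hw} is therefore at least $1/t$ for every $t$, which is (a).

Assume (a). It suffices to prove (c) for $t\le1$, since by the Markov property a weight $Y(1,x)$ as in (c) gives the weight $\E(Y(1,x)\,|\,X^x(t))$ for $t>1$.

\subsection{Smooth drift}
Let $b\in\cB_L$. Write $Z=S+W$, where $S$ is centred with jumps bounded by $1$, and $W$ is an independent compound Poisson process with drift. The real parts of the exponents of $Z$ and $S$ differ by a bounded function, so $S$ satisfies \eqref{R}. Given $W$, the process $X^x-W$ solves the equation of Section \ref{S4} with drift $b(y+W(r))$. Lemma \ref{L2} and Jensen's inequality give
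\begin{equation}\label{theta}
|\nabla P_tf|\le C_\theta(t)(P_tf)^\theta,\qquad f\in C_b^\infty,\quad 0\le f\le1 .
\end{equation}
In particular $N(t)<\infty$. We also record that
\begin{equation}\label{poly}
\liminf_{|\xi|\to\infty}\frac{\re\psi(\xi)}{|\xi|^{\alpha}}>0
\quad\Longrightarrow\quad N(t)\le Ct^{-k}\ \text{ on $(0,1]$ for some }k .
\end{equation}
The hypothesis in \eqref{poly} follows from \eqref{free}. Indeed, \eqref{free} gives $|\xi|\e^{-t\re\psi(\xi)}\le2C_0t^{-1/\alpha}$, and for large $|\xi|$ one may take $t=(2\e C_0/|\xi|)^\alpha$.

\subsection{Lipschitz drift}
Let $b$ have Lipschitz constant at most $L$. Its mollifications $b_n$ belong to $\cB_L$ and converge uniformly to $b$. Hence the corresponding semigroups satisfy $P_t^nf\to P_tf$ for $f\in C_b^\infty$. By \eqref{mod} with $g=P^n_{t-s}f$, for every $s\le t/2$,
$$
|\nabla P^n_tf(x)-\nabla P^n_tf(y)|\le C\big(N(s)|x-y|+s\big)N(t/2)\|f\|_\infty .
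$$
So the gradients have a common modulus of continuity for all $n$ and all $\|f\|_\infty\le1$. By the Arzel\`a--Ascoli theorem, $P_tf\in C^1$ and $\nabla P_t^nf\to\nabla P_tf$ pointwise. This modulus, as well as \eqref{comm} and \eqref{theta}, passes to the limit.

The total variation norm of a measure is determined by test functions in $C_b^\infty$. Hence the measures
$$
h^{-1}\big(P_t(x+he_j,\cdot)-P_t(x,\cdot)\big)
$$
form a Cauchy family in this norm as $h\to0$, and the limit $\partial_jP_t(x,\cdot)$ is bounded and continuous in $x$. It follows that $P_tf\in C_b^1$ for all $f\in B_b(\R^d)$, with $\partial_jP_tf(x)=\int f(y)\,\partial_jP_t(x,\d y)$.

If $P_t(x,D)=0$, then $x$ is a minimum point of $P_t\mathbf 1_D$, and so $\partial_jP_t(x,D)=0$. Let $H_j(t,x,\cdot)$ be a jointly measurable version of the density of $\partial_jP_t(x,\cdot)$ with respect to $P_t(x,\cdot)$. Then \eqref{bel} holds with
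$$
Y_j(t,x)=H_j(t,x,X^x(t)).
$$
By approximation, \eqref{comm} now extends to $g\in C_b^1$, and \eqref{theta} extends to indicator functions.

Suppose that $|\nabla P_t\mathbf 1_D(x)|\le B(P_t\mathbf 1_D(x))^\theta$ for all Borel sets $D$. The choice $D=\{\pm H_j(t,x,\cdot)>aB\}$ gives $\P(|Y_j(t,x)|>aB)\le2a^{-1/(1-\theta)}$. Hence
\begin{equation}\label{weak}
\|Y(t,x)\|_{L^p}\le C_{d,p,\theta}\,B,\qquad 1\le p<1/(1-\theta).
\end{equation}
Since \eqref{theta} holds for every $\theta<1$, (c) follows. \qed

\section{An integrability result}\label{S6}

Assume \eqref{hw}, and let $\Lambda(t)=t^{-a}(\log(\e/t))^c$ with $a>0$ and $c\ge0$. For $k\ge a+c$ we have
\begin{equation}\label{dbl}
\Lambda(\eta t)\le\eta^{-k}\Lambda(t),\qquad \eta,t\in(0,1].
\end{equation}
The next two lemmas reduce all our $L^p$-bounds to a recursive inequality for $N$.

\begin{lemma}\label{L3}
Suppose that $N(t)\le Ct^{-k}$ on $(0,1]$ for some $k$. Suppose also that for every $\eta>0$ there is $C_\eta$ such that $N(2t)\le C_\eta\Lambda(t)+\eta N(t)$ for all sufficiently small $t$. Then $N\le C\Lambda$ on $(0,1]$.
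\end{lemma}

\begin{proof}
Increase $k$ so that \eqref{dbl} holds, and take $\eta=2^{-k-1}$. For small $t$,
$$
N(t)\le C_\eta\sum_{j=1}^n\eta^{j-1}\Lambda(2^{-j}t)+\eta^nN(2^{-n}t)\le C\Lambda(t)+C2^{-n}t^{-k}.
$$
Let $n\to\infty$. The remaining values of $t$ are covered by the monotonicity of $N$.
\end{proof}

\begin{lemma}\label{L4}
If $N\le C\Lambda$ on $(0,1]$, then $\sup_x\|Y(t,x)\|_{L^p}\le C_p\Lambda(t)$ on $(0,1]$, for every $p<\infty$ and every $b$ with Lipschitz constant at most $L$.
\end{lemma}

\begin{proof}
The argument is a local form of Glaeser's inequality for non-negative functions \cite{G}. The assertion holds for $p=1$. Suppose that it holds for $p=1/(1-\theta)$, where $\theta\in[0,1)$. Then
\begin{equation}\label{St}
|\nabla P_tf|\le C\Lambda(t)\big(P_t|f|^{1/\theta}\big)^\theta,\qquad f\in B_b(\R^d),
\end{equation}
where the last factor means $\|f\|_\infty$ if $\theta=0$.

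Let $D$ be a Borel set and $s\le t/2$. Put $u=P_t\mathbf 1_D$, $g=P_{t-s}\mathbf 1_D$ and $v=P_s\nabla g$. By \eqref{St}, $|\nabla g|\le C\Lambda(t)g^\theta$. Using \eqref{comm} and Jensen's inequality for the first bound, and \eqref{St} for the second, we get
\begin{equation}\label{two}
|\nabla u-v|\le Cs\Lambda(t)u^\theta,\qquad |\nabla v|\le C\Lambda(s)\Lambda(t)u^\theta .
\end{equation}

Fix $x$ with $\nabla u(x)\ne0$, so that $u(x)>0$. Let $\varphi(r)$ be the value of $u$ at distance $r$ from $x$ in the direction $-\nabla u(x)$. Given $h>0$, let $h'\in(0,h]$ be the largest number such that $\varphi\le u(x)$ on $[0,h']$. On this interval \eqref{two} gives
$$
\varphi'\le-|\nabla u(x)|+C\Lambda(t)u(x)^\theta\big(s+h\Lambda(s)\big).
$$
The mean of $\varphi'$ over $[0,h']$ is $0$ if $h'<h$, and is at least $-u(x)/h$ if $h'=h$. Therefore
$$
|\nabla u(x)|\le u(x)/h+C\Lambda(t)u(x)^\theta\big(s+h\Lambda(s)\big).
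$$
Choose $\eta=u(x)^{(1-\theta)/(k+2)}$, $s=\eta t/2$ and $h=\eta^{k+1}/\Lambda(t)$. By \eqref{dbl},
$$
|\nabla u(x)|\le C\Lambda(t)u(x)^{\theta'},\qquad 1-\theta'=\tfrac{k+1}{k+2}(1-\theta).
$$
By \eqref{weak}, the assertion holds for all exponents smaller than $\frac{k+2}{k+1}p$. Iteration completes the proof.
\end{proof}

\section{Sharp estimates: proof of Theorem \ref{T2}}\label{S7}

Let $\Lambda$ be the rate in \eqref{logb} or in \eqref{sharp}. By Lemma \ref{L4}, it is enough to prove that $N\le C\Lambda$.

\subsection{Removal of large jumps}\label{S71}
Let $\delta\in(0,1]$. Remove from $Z$ the jumps larger than $\delta$, and centre the remaining process. Centring only adds a constant to $b$. Denote the resulting objects by $P^0$, $Q^0$ and $N^0$.

Condition on the $n$ removed jumps in $[0,t]$. The transition operator is then a product of $n+1$ operators $P^0_{s_i}$, separated by translations, and $s_i\ge t/(n+1)$ for some $i$. By \eqref{comm},
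$$
N(t)\le\e^L\,\E\, N^0\big(t/(n+1)\big).
$$
The variable $n$ is Poisson with bounded mean. So $N^0\le C\Lambda$ implies $N\le C\Lambda$, by \eqref{dbl}.

The hypothesis of (i) is clearly preserved by the removal. As for (ii), up to a translation we have $Q_t=Q^0_t(\vartheta I+(1-\vartheta)J)$, where $J$ is a Markov operator and $\vartheta=\e^{-t\nu\{|z|>\delta\}}$. If $\vartheta\ge3/4$, the second factor has an inverse on $B_b(\R^d)$ of norm at most $2$. Hence $Q^0$ satisfies \eqref{free} with constant $2C_0$ for $t\le t_0(\delta)$.

From now on $Z$ is centred and has jumps bounded by $\delta$, and $b\in\cB_L$.

\subsection{Proof of (i)}
Put $\Gamma(F)=\int|\Delta_zF|^2\nu(\d z)$, so that $\cE(F)=\int\Gamma(F)\,\d y$. Let $k$ be as in \eqref{poly}. Fix $x\in\R^d$, $t\le1/2$ and $g\in C_b^\infty$ with $\|g\|_\infty\le1$. Set $r=t^{k+1}$ and $m=\log(\e/t)$.

Let $X$ solve \eqref{sde} with an independent initial value of density
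$$
\mu_0(y)=c_dr^{-d}\exp\big\{-(1+|y-x|^2/r^2)^{1/2}\big\}.
$$
The density of $X(s)$ is $\mu_s(y)=\E\,\mu_0(\Psi_s(y))\det\nabla\Psi_s(y)$, where $\Psi_s$ is the inverse flow. It follows that $|\nabla^j\mu_s|\le C_{j,r,b}\,\mu_s$ for all $j$. So $\log\mu_s$ has bounded derivatives. Also $\mu_s$ has all moments. These facts justify differentiating the entropy $\mathcal H(s)=-\int\mu_s\log\mu_s$ by means of the forward equation:
$$
\mathcal H'(s)=\int\mu_s\dv b\,\d y+\iint\mu_s(y)\log\frac{\mu_s(y)}{\mu_s(y+z)}\,\d y\,\nu(\d z)\ge-dL+\cE(\sqrt{\mu_s}).
$$
Here we used that relative entropy dominates the squared $L^2$-distance between the square roots of the densities. We have $\mathcal H(0)=d\log r+C$, and $\mathcal H(t)\le C$ because the covariance of $X(t)$ is bounded. Thus $\int_0^t\cE(\sqrt{\mu_s})\,\d s\le Cm$.

Let $u_s=P_{t-s}g$. Apply It\^o's formula to $u_s(X(s))^2$ and to $|\nabla u_s(X(s))|^2$, and use $|\nabla u_s|\le\e^L\|\nabla g\|_\infty$. This gives
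$$
\int_0^t\!\!\int\Gamma(u_s)\mu_s\,\d y\,\d s\le1,\qquad
\int_0^t\!\!\int\Gamma(\nabla u_s)\mu_s\,\d y\,\d s\le C\|\nabla g\|_\infty^2 .
$$
Hence there is $s\in(0,t)$ such that $u=u_s$ and $\mu=\mu_s$ satisfy
\begin{equation}\label{good}
\cE(\sqrt\mu)\le\frac{Cm}t,\qquad
\int\Gamma(u)\mu\le\frac Ct,\qquad
\int\Gamma(\nabla u)\mu\le\frac Ct\|\nabla g\|^2_\infty .
\end{equation}

Since $|\xi|^\alpha\le C(1+\re\psi(\xi))$, we have $\|\Delta_hw\|_2^2\le C|h|^\alpha(\|w\|_2^2+\cE(w))$ for all $w\in L^2$. Suppose that $|F|\le1$ and $\int\Gamma(F)\mu\le Cm/t$. The identity
$$
\Delta_h(F\sqrt\mu)=\sqrt\mu\,\Delta_hF+F(\cdot+h)\Delta_h\sqrt\mu
$$
shows first that $\cE(F\sqrt\mu)\le Cm/t$, and then that $\int|\Delta_hF|^2\mu\le C|h|^\alpha m/t$. So, for $\eta\in(0,1)$,
\begin{equation}\label{F}
\int|\Delta_hF|^2\mu\le C\eta\qquad\text{if }|h|\le\ell:=(\eta t/m)^{1/\alpha}.
\end{equation}

By \eqref{good}, we may take $F=\nabla u/(\e^L\|\nabla g\|_\infty)$ in \eqref{F}. We may also take $F=\e^{iau}$ for any $0\le a\le\sqrt m$, which accounts for the term $-1/2$ in the exponent in \eqref{logb}. If $|v|\ge2/\sqrt m$, the average of $|\e^{iav}-1|^2$ over $a\in[0,\sqrt m]$ is at least $1$. Averaging \eqref{F} in $a$, we get
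$$
\int_{\{|\Delta_hu|\ge2/\sqrt m\}}\mu\le C\eta,\qquad |h|\le\ell .
$$
On this set we use the bound $|\Delta_hu|\le\e^L\ell\|\nabla g\|_\infty$. Now \eqref{comm} and \eqref{id} give
$$
\int|\nabla P_tg|\,\mu_0\le\e^L\int|\nabla u|\,\mu\le\frac C{\ell\sqrt m}+C\sqrt\eta\,\|\nabla g\|_\infty .
$$
By \eqref{mod} and the choice of $r$, the left-hand side differs from $|\nabla P_tg(x)|$ by at most $Ct\|\nabla g\|_\infty$. Taking $g=P_tf$, we conclude that
$$
N(2t)\le C\eta^{-1/\alpha}\,t^{-1/\alpha}m^{1/\alpha-1/2}+C(\sqrt\eta+t)N(t).
$$
Lemma \ref{L3} finishes the proof of (i).

\subsection{Proof of (ii)}
Let $\sigma^2=\int|z|^2\nu(\d z)$, and let $\phi_t$ be the flow of $\dot y=b(y)$. By Gronwall's lemma,
$$
\E|X^x(t)-\phi_t(x)-Z(t)|\le L\e^L\int_0^t\E|Z(s)|\,\d s\le C\sigma t^{3/2}.
$$
Let $g=P_{2t}f$ with $f\in C_b^\infty$ and $\|f\|_\infty\le1$. By \eqref{mod},
$$
|\nabla g(y)-\nabla g(y')|\le C\big(N(t)|y-y'|+t\big)N(t).
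$$
Together with \eqref{comm} this gives
$$
|\nabla P_tg(x)-(\nabla Q_tg)(\phi_t(x))|\le C\sigma t^{3/2}N(t)^2+CtN(t).
$$
Therefore $n(t)=t^{1/\alpha}N(t)$ satisfies
\begin{equation}\label{rec}
n(3t)\le C_1\big(C_0+\sigma t^{\frac32-\frac1\alpha}n(t)^2+t\,n(t)\big),\qquad t\le t_0(\delta),
\end{equation}
where $C_1$ depends only on $d$, $L$ and $\alpha$. By (i), $n(t)$ grows at most like a power of $\log(1/t)$. If $\alpha>2/3$, the right-hand side of \eqref{rec} is therefore bounded, and (ii) follows.

Let $\alpha=2/3$ and $A=3C_1C_0$. Choose $\delta$ so small that $C_1\sigma A<1/3$, and decrease $t_0$ so that $C_1t_0\le1/3$. By \eqref{rec}, if $t\le t_0$ and $n(t)\le A$, then $n(3t)\le A$.

To start this induction, add to $Z$ an independent symmetric process with L\'evy measure $\varepsilon|z|^{-d-1}\mathbf 1_{\{|z|\le\delta\}}\d z$. This preserves the bound for $\nabla Q_t$ and, for small $\varepsilon$, the inequality $C_1\sigma A<1/3$. For the new noise, (i) with exponent $1$ shows that $n(t)\to0$ as $t\downarrow0$. Hence $n\le A$ on $(0,t_0]$, for all small $\varepsilon$. As $\varepsilon\to0$, the functions $P_tf$ converge pointwise for $f\in C_b^\infty$, so the Lipschitz bound passes to the limit. \qed

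\section{Independent coordinates: proof of Theorem \ref{T3}}\label{S8}

\begin{lemma}\label{L5}
Under the hypotheses of Theorem \ref{T3}, for each $\tau\in(0,1]$ there is a functional $V(\tau)$ of $(Z(s))_{s\le\tau}$ with $\E|V(\tau)|\le C\tau^{-1/\alpha}$ and
\begin{equation}\label{ibp}
|\nabla P_\tau g(x)-\E\, g(X^x(\tau))V(\tau)|\le C\tau\|\nabla g\|_\infty
\end{equation}
for all $x\in\R^d$, $b\in\cB_L$ and $g\in C_b^\infty$. For $b=0$ the left-hand side vanishes.
\end{lemma}

\begin{proof}
We may construct $V$ on an enlarged probability space and then condition on $(Z(s))_{s\le\tau}$. By \eqref{comm}, we may replace $\nabla P_\tau g(x)$ in \eqref{ibp} by $\E\nabla g(X^x(\tau))$.

\emph{Case {\rm(K)}.} We integrate by parts in a single jump, a device used for linear equations in \cite{W}. Fix $j$ and $\lambda\ge1$, and put $\varepsilon=c\lambda^{-1/\rho}$. Take a smooth $\chi$ with values in $[0,1]$ and $|\chi'(z)|\le C/|z|$, which equals $1$ on $\{\varepsilon\le|z|\le\delta/4\}$ and is supported in $\{\varepsilon/2\le|z|\le\delta/2\}$. Let $\pi=\chi^2l_j$. If $c$ is small, (K) gives
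$$
\int\pi\ge\lambda,\qquad \int(\pi')^2/\pi\le C\varepsilon^{-2\kappa}.
$$
By the Cauchy--Schwarz inequality, $\int|\pi'|\le C\lambda^{1/\alpha}\int\pi$.

Take $\lambda=4^n/\tau$, and multiply the corresponding $\pi$ by a constant not exceeding $2^{-n}$. We obtain non-negative $\pi_n\in C_c^1$, $n\ge1$, with
$$
\sum_n\pi_n\le l_j,\qquad \int\pi_n=2^n/\tau,\qquad \int|\pi_n'|\le C(4^n/\tau)^{1/\alpha}\int\pi_n .
$$
Realize the jump measure of $Z_j$ as a sum of independent Poisson measures with intensities $\d s\,\pi_n(z)\d z$ and an independent remainder. Let $n_*$ be the least $n$ for which the $n$th measure has an atom before time $\tau$, and let $\zeta$ be the size of its first atom. Then $\P(n_*\ge n)=\e^{2-2^n}$. Given $n_*$, the time of this atom and all the other atoms, $\zeta$ has density proportional to $\pi_{n_*}$.

Put $V_j=-\pi'_{n_*}(\zeta)/\pi_{n_*}(\zeta)$. Then $\E|V_j|\le C\tau^{-1/\alpha}$, and integration by parts in $\zeta$ gives
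$$
\E\, g(X^x(\tau))V_j=\E\,\nabla g(X^x(\tau))\,\partial_\zeta X^x(\tau).
$$
Finally, $|\partial_\zeta X^x(\tau)-e_j|\le\e^{L\tau}-1$, and this difference is zero if $b=0$.

\emph{Case {\rm(O)}.} There is $c>0$ such that $v_j(a):=\int_{|z|\le a}z^2m_j(\d z)\ge ca^{2-\alpha}$ for $a\le1$. Let $r=\tau^{1/\alpha}$ and $r_n=2^{-n}r$, and define
$$
m_j'(\d z)=\sup_{n\ge0}\Big(\frac{cr_n^{2-\alpha}}{v_j(r_n)}\mathbf 1_{\{|z|\le r_n\}}\Big)m_j(\d z)\le m_j(\d z).
$$
Then $\int z^2m_j'(\d z)\le Cr^{2-\alpha}$ and $\int_{|z|\le r_n}z^2m_j'(\d z)\ge cr_n^{2-\alpha}$. Write $Z=Z'+W$ with independent summands, where $Z'$ is centred and has independent coordinates with L\'evy measures $m'_j$.

The process $S(s)=Z'(\tau s)/r$ satisfies the assumptions of Section \ref{S4}, with $K$ and $R(\lambda)=C(1+\lambda)^{1/\alpha}$ independent of $\tau$. The derivatives of its exponent are $O(1+|\xi|)$, uniformly in $\tau$. Hence the densities $\mu_s$ of $S(s)$, $1/2\le s\le1$, lie in a fixed bounded subset of the Schwartz space. Taylor's formula and $\mu_1\ge0$ give
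$$
|\nabla\mu_1(y)|^2\le C\mu_1(y)\sup_{|y'-y|\le1}\big(\mu_1+|\nabla^2\mu_1|\big)(y').
$$
So $V=-r^{-1}(\nabla\mu_1/\mu_1)(S(1))$ satisfies $\|V\|_{L^2}\le C/r$.

In the rest of the proof we condition on $W$. Let $\phi(s)=x+\int_0^sb(\phi(a))\d a+W(s)$. The process $\bar X(s)=(X^x(\tau s)-\phi(\tau s))/r$ starts at $0$ and solves $\d\bar X=\bar b(s,\bar X)\d s+\d S$, where
$$
\bar b(s,y)=\frac\tau r\big[b(\phi(\tau s)+ry)-b(\phi(\tau s))\big].
$$
We have $\|\nabla\bar b\|\le L\tau$ and $|\bar b(s,y)|\le L\tau|y|$. Let $\bar P_{s,t}$ be the transition operators of $\bar X$. For $F\in C_b^\infty$, It\^o's formula gives
$$
\E F(\bar X(1))-\E F(S(1))=\int_0^1\E\,\nabla\bar P_{s,1}F(S(s))\,\bar b(s,S(s))\,\d s .
$$
The integrand is at most $C\tau\|F\|_\infty$ in absolute value. For $s\le1/2$ this follows from Lemma \ref{L2}. For $s\ge1/2$ it follows by integration by parts, since $\|\dv(\mu_s\bar b)\|_1\le C\tau$.

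Take for $F$ the components of $\nabla g(\phi(\tau)+r\,\cdot)$. Up to an error $C\tau\|\nabla g\|_\infty$, we find that $\E\nabla g(X^x(\tau))$ equals
$$
\E\,\nabla g(\phi(\tau)+rS(1))=\E\, g(\phi(\tau)+rS(1))V .
$$
Since $|\bar X(1)-S(1)|\le C\tau S^*$, the last expression differs from $\E\, g(X^x(\tau))V$ by at most $Cr\tau\|\nabla g\|_\infty\E\, S^*|V|\le C\tau\|\nabla g\|_\infty$. Both errors vanish if $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{L5} with $b=0$ gives $|\xi|\e^{-t\re\psi(\xi)}\le Ct^{-1/\alpha}$, so \eqref{poly} applies. By \eqref{ibp}, $N(2t)\le Ct^{-1/\alpha}+CtN(t)$. Lemmas \ref{L3} and \ref{L4} now give \eqref{sharp}.

Put $\widetilde Y(t)=V(t/2)$, and use \eqref{ibp} with $\tau=t/2$ and $g=P_{t/2}f$. By the Markov property, $\widetilde Y(t)$ is a weight for $Q_t$, and
$$
|\nabla P_tf(x)-\E\, f(X^x(t))\widetilde Y(t)|\le Ct^{1-1/\alpha}\|f\|_\infty,\qquad f\in C_b^\infty .
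$$
This passes to Lipschitz $b$ as in Section \ref{S5}. It means that the random vector $Y(t,x)-\E(\widetilde Y(t)\,|\,X^x(t))$ has $L^1$-norm at most $Ct^{1-1/\alpha}$. Hence the weight
$$
\widetilde Y(t,x)=\widetilde Y(t)+Y(t,x)-\E\big(\widetilde Y(t)\,|\,X^x(t)\big)
$$
satisfies \eqref{diff}.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{T4}}\label{S9}

\subsection{Non-Lipschitz drift}
Let $s_k=\exp(-4^k)$ and $\ell_k=\omega(\sqrt{s_k})/\sqrt{s_k}$ for $k\ge1$, so that $\ell_k\to\infty$. Choose a non-decreasing sequence of integers $A_k\in[200,200+k]$ with $A_k\to\infty$ and $\ell_k/A_k^2\to\infty$. Put $M_k=A_k4^k$.

We choose the atoms of the L\'evy measure at random, as in the Alon--Roichman theorem \cite{AR}. Let $z_{k,1},\dots,z_{k,M_k}$ be independent and uniform on $(0,s_k)$. For $\xi\ge4/s_k$ we have $\E(1-\cos\xi z_{k,i})\ge3/4$. By Hoeffding's inequality, the average of $1-\cos\xi z_{k,i}$ over $i$ is below $1/2$ with probability at most $\e^{-M_k/32}$. This average is $1$-Lipschitz in $\xi$, and $16s_{k+1}^{-1}\e^{-M_k/32}<1$. By a union bound over a grid of mesh $1/4$, we can fix the atoms so that
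$$
\sum_i(1-\cos\xi z_{k,i})\ge M_k/4,\qquad 4/s_k\le|\xi|\le4/s_{k+1}.
$$
Let $Z_1$ and $Z_2$ be independent driftless subordinators with L\'evy measure $\sum_{k,i}\delta_{z_{k,i}}$. Since $A_k\to\infty$, condition \eqref{hw} holds.

Consider $Z_1$ on the time interval $[0,A_k^{-2}]$. There are at most $2M_k$ atoms $z_{j,i}$ with $j\le k$. With probability at least $3/4$ they produce at most $n=\lceil8\cdot4^k/A_k\rceil$ jumps. The set $F_k$ of sums of at most $n$ of these atoms, with repetitions, has cardinality at most
$$
\binom{2M_k+n}{n}\le(CA_k^2)^n=\exp(o(4^k)).
$$
The other jumps have expected sum at most $\sum_{j>k}M_js_j=o(s_k)$. So, for large $k$,
\begin{equation}\label{trap}
\P\big(Z_1(s)\in F_k+[0,s_k]\ \text{ for all }s\le A_k^{-2}\big)\ge1/2,
\end{equation}
and the set $E_k=F_k+[0,2s_k]$ has Lebesgue measure $|E_k|\le\sqrt{s_k}$.

For such $k$ let $\beta_k(y)=\ell_k|E_k\cap(-\infty,y]|$. This function is non-decreasing and bounded by $\omega(1)$. By the concavity of $\omega$,
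$$
\beta_k(y+h)-\beta_k(y)\le\ell_k\min(h,\sqrt{s_k})\le\omega(h).
$$
Choose large $k_1<k_2<\dots$ with $2^{-l}\ell_{k_l}/A_{k_l}^2\to\infty$. Put $\beta=\sum_{l\ge1}2^{-l}\beta_{k_l}$, $b(x)=(0,\beta(x_1))$ and $f(x)=\arctan x_2$.

Equation \eqref{sde} is solved explicitly. The second coordinate of the solution from $(h,0)$ is $\int_0^t\beta(h+Z_1(s))\d s+Z_2(t)$. The function $y\mapsto\E\arctan(y+Z_2(t))$ has derivative at least $c_t>0$ on $[0,t\omega(1)]$. Moreover $\beta_k(y+s_k)-\beta_k(y)=\ell_ks_k$ for $y\in F_k+[0,s_k]$. By \eqref{trap}, for $k=k_l$ and large $l$,
$$
\frac{P_tf(s_k,0)-P_tf(0,0)}{s_k}\ge\frac{c_t}2\,2^{-l}\ell_kA_k^{-2}\longrightarrow\infty .
$$
This proves (i).

\subsection{The logarithmic loss}
We construct a process $Z_1$ which is smooth at the scale $t^{1/\alpha}$ because different sequences of jumps have nearly the same sum. The drift stores information about the sequence in the second coordinate, and part of the smoothing is then lost.

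Fix an integer $m>2/\alpha$. Since $\alpha<2/3$, we can also fix $\gamma$ with $1/2<\gamma<1/\alpha-1$. Let $K_i,K_i'$, $i\ge1$, be independent Poisson processes, both of rate $2^{i\alpha}$, and let a tilde denote compensation. For numbers $a_i\ge0$ with $\sum_i2^{i\alpha}a_i^2<\infty$, put
\begin{equation}\label{Z1}
Z_1=\sum_{i\ge1}\big[(2^{-i}+ma_i)\widetilde K_i+a_i\widetilde K_i'\big].
\end{equation}
Let $Z_2$ be an independent symmetric $\alpha$-stable process.

\emph{Step 1: estimate \eqref{free} holds for every choice of $(a_i)$.} Only $Z_1$ needs to be considered. Let $Q^{(i)}$ be the transition operator at time $t\le1$ of the $i$th summand in \eqref{Z1}. Put $B_i=\Delta_{2^{-i}}$ and $\varepsilon_i=(t2^{i\alpha})^{-1/2}$. All these operators commute, and their norms are taken on $B_b(\R)$.

Shifting a Poisson law of mean $\lambda$ by $1$ changes it by at most $\lambda^{-1/2}$ in the total variation norm. Adding $1$ to $K_i$ and subtracting $m$ from $K_i'$ shifts the $i$th summand by $2^{-i}$. Hence $\|B_iQ^{(i)}\|\le(m+1)\varepsilon_i$. Splitting $t$ into $l$ equal parts gives $\|B_i^lQ^{(i)}\|\le C_l\varepsilon_i^l$.

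From $B_{i-1}=2B_i+B_i^2$ we get
$$
B_i=\tfrac12B_{i-1}\sum_{l=0}^{m-2}(-B_i/2)^l+B_i(-B_i/2)^{m-1}.
$$
Let $i_0\ge1$ be the first index with $\varepsilon_{i_0}\le1$, so that $2^{i_0}\le2t^{-1/\alpha}$. The numbers $c_i=2^i\|B_iQ^{(1)}\cdots Q^{(i)}\|$ satisfy $c_{i_0}\le2^{i_0+1}$ and
$$
c_i\le(1+C\varepsilon_i)c_{i-1}+C2^i\varepsilon_i^m,\qquad i>i_0 .
$$
We have $\sum_{i>i_0}\varepsilon_i\le C$, and $\sum_{i>i_0}2^i\varepsilon_i^m\le C2^{i_0}$ because $m\alpha>2$. Thus $c_i\le Ct^{-1/\alpha}$ for $i\ge i_0$. Letting $i\to\infty$ gives \eqref{free} for smooth $f$, and then for all $f$ by Theorem \ref{T1}.

\emph{Step 2: choice of $(a_i)$.} Let $k_0$ be a large integer, to be fixed in Step 3 in terms of $\alpha$, $m$ and $\gamma$. To a large integer $n$ we attach the parameters
$$
I=k_0n,\qquad \ell=2^{-I},\qquad w=\ell^\alpha,\qquad t=nw,\qquad J=\lceil(2/\alpha)\log_2n\rceil,
$$
and the block of values
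$$
a_{I-j}=w^\gamma n^{2j},\qquad 0\le j<J .
$$
This block contributes at most $Jn^{4J}w^{2\gamma-1}$ to $\sum_i2^{i\alpha}a_i^2$. Since $\gamma>1/2$, the contribution tends to $0$ as $n\to\infty$. So we can choose $n_1<n_2<\dots$ with disjoint blocks, and set $a_i=0$ outside the blocks, in such a way that $\sum_{i>I}2^{i\alpha}a_i^2\le\ell^{2-\alpha}$ for each $n=n_l$.

Fix a large $n=n_l$. With probability $1-O(1/n)$, the summands in \eqref{Z1} with $i\le I-J$ do not jump before time $t$. The summands with $i>I$ form a martingale $F$ with $\E F(t)^2\le Cn\ell^2$.

Divide $[0,t]$ into $n$ windows of length $w$. Let $K_{jk}$ and $K'_{jk}$ be the increments of $K_{I-j}$ and $K'_{I-j}$ over the $k$th window, $0\le j<J$, $1\le k\le n$. They are independent Poisson variables of mean $2^{-j\alpha}$. Put $M_{jk}=mK_{jk}+K'_{jk}$ and $M=(M_{jk})$. The jumps of the block add up to $\sum_{j,k}(a_{I-j}M_{jk}+2^j\ell K_{jk})$, and
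$$
K_{jk}=\lfloor M_{jk}/m\rfloor-\lfloor K'_{jk}/m\rfloor,\qquad
\E\lfloor K'_{jk}/m\rfloor^2\le C2^{-j\alpha m}.
$$
Since $\alpha m>2$, the variance of $\sum_{j,k}2^j\ell\lfloor K'_{jk}/m\rfloor$ is at most $Cn\ell^2$. By Chebyshev's inequality, there are a deterministic function $\Xi$ and a constant $C_*$ such that, for large $n$,
\begin{equation}\label{est}
\P\big(|Z_1(t)-\Xi(M)|<h/2\big)\ge0.98,\qquad h:=C_*\sqrt n\,\ell .
\end{equation}

\emph{Step 3: encoding $M$ in one number.} We have $\E\sum_{j,k}(j+1)M_{jk}\le Cn$. So, with probability at least $0.99$, the array $M$ lies in the set $\mathcal M$ of non-negative integer arrays with $\sum_{j,k}(j+1)M_{jk}\le C_1n$. Moreover
$$
|\mathcal M|\le\e^{C_1n}\prod_{j,k}(1-\e^{-j-1})^{-1}\le\e^{C_2n}.
$$
The constants $C_1$ and $C_2$ depend only on $\alpha$ and $m$.

For $n>C_1$, the entries of an array in $\mathcal M$ are smaller than $n^2$. The array is then determined by the integer vector $(\sum_jn^{2j}M_{jk})_{k\le n}$. If $\theta$ is uniform on $[0,1]^n$ and $v$ is a non-zero integer vector, then $\P(|\langle\theta,v\rangle|\le\varepsilon)\le2\varepsilon$. By a union bound over pairs of arrays, we can fix $\theta\in[0,1]^n$ so that the numbers
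$$
\Theta(M)=\sum_{j,k}\theta_kn^{2j}M_{jk},\qquad M\in\mathcal M,
$$
are at mutual distances at least $\e^{-2C_2n}$.

Choose $A\in C_c^\infty(0,t)$ with $|A|\le1$ and $|A'|\le1$, which equals $\theta_kwn^{-3}$ on the $k$th window except on its two end pieces of length $wn^{-2}$. With probability $1-O(1/n)$, the block has no jumps in the end pieces. Put
$$
U=\int_0^tA\,\d Z_1+Z_2(t)=-\int_0^tA'(s)Z_1(s)\,\d s+Z_2(t).
$$
On the events just described, there is a deterministic $u_0$ such that
$$
|U-u_0-w^{1+\gamma}n^{-3}\Theta(M)|\le C_1n2^J\ell+\Big|\int_0^tA\,\d F\Big|+|Z_2(t)| .
$$
Since $t^{1/\alpha}=n^{1/\alpha}\ell$, the right-hand side is at most $n^C\ell$ with probability tending to $1$.

As $\alpha(1+\gamma)<1$, we can fix $k_0$ with $2^{k_0(1-\alpha(1+\gamma))}>\e^{2C_2}$. Then the ratio of $w^{1+\gamma}n^{-3}\e^{-2C_2n}$ to $n^C\ell$ tends to infinity. Let $\widehat M(u)$ be an array $M\in\mathcal M$ for which $u_0+w^{1+\gamma}n^{-3}\Theta(M)$ is nearest to $u$, with a fixed rule for ties. For large $n$ we get
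\begin{equation}\label{dec}
\P\big(\widehat M(u)=M\ \text{ whenever }|u-U|\le\ell\big)\ge0.98 .
\end{equation}

\emph{Step 4: the drift.} Let $A_l$ be the function $A$ for $n=n_l$. We may assume that $t\le1/2$ for every $l$. Take $\chi\in C_b^\infty(\R)$ with $\chi(y)=y$ on $[-1,1]$, and $\beta\in C_c^\infty(1,5)$ with $\beta=1$ on $[2,4]$. For numbers $V_l\ge1$ with $V_{l+1}\ge5V_l$, set $b_1=0$ and
$$
b_2(x)=\sum_l\big[V_l\,\beta(x_2/V_l)-\chi(x_1)A_l'(x_2/V_l-3)\big].
$$
The summands have disjoint supports. If $V_l\ge\max_{j\le l}\|A_l^{(j+1)}\|_\infty$ for all $l$, then every derivative of $b$ of positive order is bounded.

Write $V=V_l$, and start the solution at $(x_1,3V)$ with $x_1\in\{0,h\}$. Then $X_1=x_1+Z_1$. As long as $X_2$ stays in $[2V,4V]$, the process $\bar X(s)=X_2(s)-V(3+s)$ satisfies
$$
\bar X(s)=Z_2(s)-\int_0^s\chi(x_1+Z_1(r))\,A'\big(r+\bar X(r)/V\big)\,\d r .
$$
Let $V\to\infty$ with $l$ fixed. Almost surely, for large $V$ the process $X_2$ stays in $[2V,4V]$ up to time $t$. On the event $\{\sup_{s\le t}|x_1+Z_1(s)|\le1\}$ we have $\bar X(t)\to U$, because $\int A'=0$. The probability of this event tends to $1$ as $l\to\infty$. So we can choose the $V_l$ successively such that $\P(|\bar X(t)-U|\le\ell)\ge0.98$, for all large $l$ and both starting points.

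Let $f$ be the indicator function of the set
$$
\big\{y\in\R^2\colon y_1-\Xi\big(\widehat M(y_2-V(3+t))\big)>h/2\big\}.
$$
By \eqref{est} and \eqref{dec}, $P_tf(0,3V)\le0.1$ and $P_tf(h,3V)\ge0.9$. Since $\ell=(t/n)^{1/\alpha}$, it follows that
$$
\|\nabla P_tf\|_\infty\ge\frac{0.8}h=\frac{0.8}{C_*}\,t^{-\frac1\alpha}\,n^{\frac1\alpha-\frac12}.
$$
Finally, $\log(1/t)=\alpha k_0n\log2-\log n$ is comparable with $n$. This proves (ii). \qed

\end{document}
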